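\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{{#1}\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Var}{Var}

\title{How much power can\\ a permutation distribution add?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
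Permutation tests can be run with any distribution over permutations without losing validity. We ask how much power this freedom can add, and study the question at small significance levels for norm-type statistics, such as kernel, Kolmogorov--Smirnov and maximum statistics. We prove that there is a sharp optimal efficiency $e_*$: beyond it, the power of every permutation distribution tends to zero. The optimum is always attained by subgroups, but the full group attains it only under a restrictive condition, which we identify. We give a formula for $e_*$ that is always correct within a factor of two, and is exact in two central cases. If the classical permutation test has efficiency $e_0$, then $e_*\le\sqrt{e_0}$, with equality for maximum statistics against a signal in one coordinate. For kernel statistics with normal scores, against an eigenfunction of the kernel, $e_*=e_0\log(1/e_0)/(1-e_0)$. Thus changing only the permutations can reduce the required sample size by an arbitrarily large factor.
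\end{abstract}

\section{Introduction}

Consider observations $X_1,\dots,X_n\in\Xcal$, each with a known score $z_i\in\R$. We want to test the hypothesis $H_0$ that $X=(X_1,\dots,X_n)$ is exchangeable, against the alternative that the law of $X_i$ varies with $z_i$. When the scores take two values, this is the two-sample problem. When they are the values of a second variable, on which we condition, it is a test of independence.

Fix a statistic $T$, and write $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$ for $\sigma$ in the symmetric group $\Scal_n$. The classical permutation test compares $T(X)$ with $T(X_\sigma)$ for $\sigma$ uniform on $\Scal_n$. Building on \citet{besag} and \citet{hemerik}, \citet{ramdas} showed that any distribution $q$ on $\Scal_n$ may be used instead. We draw $\sigma_0\sim q$, set $X^*=X_{\sigma_0^{-1}}$, and compute
\begin{equation}\label{eq:P}
P_q=\sum_{\sigma\in\Scal_n}q(\sigma)\,\One{T\big((X^*)_\sigma\big)\ge T(X)}.
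\end{equation}
Then $\PP{P_q\le\alpha}\le\alpha$ under $H_0$. If $q$ is uniform on a subgroup $G$, then $\sigma_0$ drops out and $P_q$ is the fraction of $\sigma\in G$ with $T(X_\sigma)\ge T(X)$. We denote this p-value by $P_G$.

Since every $q$ is valid, the choice should be made on grounds of power, a question that \citet{ramdas} left open. \citet{koning} found that subgroups can be more powerful than the full group, and asked whether general distributions can do better still, and how to select one. \citet{kimkim} treated the difference in means. For homogeneous data, they characterize the distributions that match the uniform one, which is already optimal for that statistic. For the omnibus statistics with which permutation tests are often used, the picture turns out to be very different.

\begin{example}\label{ex:cramer}
Take two samples on $[0,1]$ with densities $1\pm\theta\sqrt2\cos(2\pi x)$, each of size $n/2$, where $\theta\to0$ and $n\theta^2\to\infty$. Let $T$ be the $L^2[0,1]$ distance between their empirical distribution functions. The classical permutation p-value is $\exp\{-(1+o_P(1))\,n\theta^2/8\}$. Now hold half of each sample in place, and permute only the other observations. The p-value becomes $\exp\{-(1+o_P(1))\,n\theta^2/6\}$, so the same statistic reaches the same significance with a quarter less data. A better subgroup improves the constant $1/6$ to $0.190$, and no distribution $q$ can improve it to $0.232$.
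\end{example}

\subsection{Contributions}

We study the best power over all $q$ for norm-type statistics, measured by intermediate efficiency relative to the Neyman--Pearson test. Our main result, Theorem~\ref{thm:main}, makes three points.
\begin{itemize}
\item There is a sharp optimal efficiency $e_*$, and subgroups attain it. To first order, leaving the class of subgroups adds no power.
\item The value $e_*$ lies between two explicit integrals that differ by a factor of at most two. They show that the uniform distribution is suboptimal unless the function that best detects the alternative also has the largest variance.
\item No distribution can raise an efficiency $e_0$ above $\sqrt{e_0}$.
\end{itemize}
Theorems~\ref{thm:partial} and~\ref{thm:kernel} then give simple subgroups that are exactly optimal among all distributions, for maximum statistics and for kernel statistics.

The main difficulty is to prove a bound that holds for every $q$. We show that a powerful $q$ contains a code for the Gaussian channel whose local Gaussian widths are small. We then bound the size of all such codes by a coupling argument, which loses nothing in the two cases just mentioned.

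\section{The best permutation distribution}

\subsection{Setting}

Normalize the scores so that $\sum_i z_i=0$ and $\sum_i z_i^2=n$, and let $u=z/\sqrt n$. We consider statistics
\[
T(x)=\sup_{f\in\Fcal}\sum_{i=1}^n u_if(x_i)
\]
for a fixed class $\Fcal$ of functions. Under the alternative, the $X_i$ are independent, and $X_i$ has density $1+\theta z_ig$ with respect to a fixed probability measure $\mu$. Here $g$ is a fixed bounded function with $\int g\,d\mu=0$ and $\int g^2d\mu=1$. The scores and $\theta>0$ depend on $n$, and we put $a=\theta\sqrt n$. We write $\ip{f}{g}_\mu$ and $\|f\|_\mu$ for the inner product and norm of $L^2(\mu)$, and $|v|$ for the Euclidean norm. Adding a constant to $f$ does not change $T$, so we take $\int f\,d\mu=0$ for all $f\in\Fcal$. We assume the following throughout.

\begin{itemize}
\item[(A1)] We have $a\to\infty$ and $\delta_n:=\theta\max_i|z_i|^3\to0$. The empirical distribution of the scores converges to a law $\nu$ in the quadratic Wasserstein distance $W_2$.
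\item[(A2)] The class $\Fcal=-\Fcal$ is countable, uniformly bounded, and totally bounded in $L^2(\mu)$, and $\Delta:=\sup_{f\in\Fcal}\ip fg_\mu>0$. For independent random signs $s_i$, we have $\E\sup_{f}\sum_i s_iv_if(x_i)\le C|v|$ for all $n$, $v\in\R^n$ and $x\in\Xcal^n$.
\end{itemize}
For two samples in fixed proportions, (A1) says only that $\theta\to0$ and $n\theta^2\to\infty$. The size conditions in (A2) hold for finite classes, for VC classes of sets, and for the unit ball of a separable reproducing kernel Hilbert space with bounded kernel (after passing to a countable dense subset).

We say that a sequence of p-values $P$ has \emph{efficiency at least $e$} if, under the alternative,
\[
\PP{P\le e^{-ra^2/2}}\to1\quad\text{for every } r<e.
\]
It has \emph{efficiency $e$} if, in addition, this probability tends to $0$ for every $r>e$. The log-likelihood ratio against $\mu^n$ is $(1+o_P(1))a^2/2$, so the Neyman--Pearson test has efficiency $1$. Since $a^2=n\theta^2$, a test of efficiency $e$ needs $1/e$ times as many observations. This is the intermediate regime of \citet{kallenberg}, which lies between those of Pitman and Bahadur.

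All of our results are expressed through the \emph{profile}
\begin{equation}\label{eq:psi}
\psi(m)=\inf_{f\in\Fcal:\ \|f\|_\mu>0}\frac{\Delta-(1-m)\ip fg_\mu}{\|f\|_\mu},\qquad m\in[0,2].
\end{equation}
It is nonnegative, concave, and symmetric about $m=1$. Letting $\ip fg_\mu\to\Delta$ and using $\|f\|_\mu\ge\ip fg_\mu$ shows that $\psi(m)\le m$. Hence $\psi$ is $1$-Lipschitz, nondecreasing on $[0,1]$, and
\begin{equation}\label{eq:psibounds}
\psi(1)\min\{m,2-m\}\le\psi(m)\le\min\{m,2-m\},\qquad \psi(1)=\frac{\Delta}{\sup_f\|f\|_\mu}>0.
\end{equation}

\subsection{The optimal efficiency}

Define
\[
e_0=\psi(1)^2,\qquad L=\int_0^1\psi'(m)^2\,dm,\qquad U=\int_0^1\frac{\psi(m)\psi'(m)}{m}\,dm .
\]

\begin{theorem}\label{thm:main}
There is a number $e_*$, depending only on $\psi$ and $\nu$, with the following properties.
\begin{itemize}
\item[(a)] For every $r>e_*$, we have $\sup_q\PP{P_q\le e^{-ra^2/2}}\to0$, where the supremum is over all distributions on $\Scal_n$.
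\item[(b)] There are subgroups $G_n\subseteq\Scal_n$ for which $P_{G_n}$ has efficiency $e_*$.
\item[(c)] The classical p-value $P_{\Scal_n}$ has efficiency $e_0$, and
\[
e_0\le L\le e_*\le U\le\min\{2L,\sqrt{e_0}\}.
\]
\end{itemize}
\end{theorem}

In part (a), $q$ may depend on the scores, the level and the alternative, though not on $X$. The proof, which also characterizes $e_*$ exactly by a Gaussian coding problem, is deferred to Section~\ref{sec:proofs}. We first discuss what the theorem says.

\paragraph{The role of $\psi$.} Suppose that a permutation leaves the scores with correlation $1-m$ to their original values. The permuted statistic then retains a fraction $1-m$ of the signal, and noise must supply the rest if it is to exceed $T(X)$. The cheapest way for this to happen is a deviation of $a\psi(m)$ standard units. The uniform distribution concentrates on $m=1$, so it sees only $\psi(1)$. A good distribution uses permutations at many distances from the identity, and exploits the whole profile.

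\paragraph{When the uniform distribution is optimal.} Since $e_0=(\int_0^1\psi')^2$, the difference $L-e_0$ is the variance of $\psi'$ on $[0,1]$. This gives an exact criterion.

\begin{corollary}\label{cor:iff}
We have $e_*=e_0$ if and only if there are $f_k\in\Fcal$ with $\ip{f_k}g_\mu\to\Delta$ and $\|f_k\|_\mu\to\sup_f\|f\|_\mu$.
\end{corollary}
\begin{proof}
If $\psi$ is linear on $[0,1]$ then $U=e_0$, and otherwise $L>e_0$. By concavity, $\psi$ is linear there exactly when $2\psi(1/2)=\psi(1)$. Now $2\psi(1/2)=\inf_f(2\Delta-\ip fg_\mu)/\|f\|_\mu$. The numerator is at least $\Delta$ and the denominator is at most $\sup_f\|f\|_\mu$, so the claim follows from~\eqref{eq:psibounds}.
\end{proof}

The criterion holds trivially for the absolute difference in means, where $\Fcal=\{f,-f\}$. For richer classes it is a real restriction, as we will see below.

\paragraph{Other forms of the test.} \citet{ramdas} also consider p-values computed from i.i.d.\ or exchangeable permutations $\sigma_0,\dots,\sigma_M$. Given their empirical distribution $\widehat q$, such a p-value is $P_{\widehat q}$, so part (a) applies to it. Part (a) also applies to their averaged p-value $\bar P=\E[P_q\mid X]$, because $\bar P\le\alpha$ implies that $P_q\le2\alpha$ with conditional probability at least $1/2$.

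\subsection{Simple subgroups that are exactly optimal}

Call $B\subseteq\{1,\dots,n\}$ a \emph{representative set of fraction $\gamma$} if $|B|/n\to\gamma$, $\sum_{i\in B}z_i/n\to0$ and $\sum_{i\in B}z_i^2/n\to\gamma$. By Chebyshev's inequality, including each index independently with probability $\gamma$ produces such a set with probability tending to one.

\begin{theorem}\label{thm:partial}
Let $\gamma\in(0,1]$, and let $G_n$ consist of all permutations of a representative set of fraction $\gamma$. Then $P_{G_n}$ has efficiency $\psi(\gamma)^2/\gamma$.
\end{theorem}

\paragraph{Maximum statistics.} Let $\Fcal=\{\pm f_1,\dots,\pm f_p\}$, where the $f_j$ are uncorrelated under $\mu$ and $\max_j\|f_j\|_\mu=1$. Let $g=f_j/\tau$ for some $j$, where $\tau=\|f_j\|_\mu$. Then $\psi(m)=\min\{m,\tau\}$ on $[0,1]$. Thus $e_0=\tau^2$ and $L=U=\tau$, so that
\[
e_*=\sqrt{e_0}
\]
for every score distribution. By Theorem~\ref{thm:partial}, permuting only a fraction $\tau$ of the data is optimal among all permutation distributions. It divides the required sample size by $1/\tau$.

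\paragraph{Kernel statistics.} Let $\Fcal$ be the unit ball of a reproducing kernel Hilbert space, so that for two samples $T$ is a multiple of the maximum mean discrepancy \citep{gretton}. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of the centered kernel on $L^2(\mu)$, with eigenfunctions $\phi_i$. In $L^2(\mu)$, the class $\Fcal$ is dense in $\{\sum_i c_i\sqrt{\lambda_i}\phi_i:|c|\le1\}$. By Corollary~\ref{cor:iff}, the uniform distribution is therefore suboptimal as soon as $\ip g{\phi_i}_\mu\ne0$ for some $i$ with $\lambda_i<\lambda_1$.

Now take $g=\phi_j$ with $\Lambda:=\lambda_1/\lambda_j>1$. For $\rho\in[-1,1]$,
\begin{equation}\label{eq:ellipse}
\psi(1-\rho)^2=\min_{|c|\le1}\frac{(1-\rho c)^2}{\Lambda-(\Lambda-1)c^2}
=\begin{cases}1/\Lambda-\rho^2/(\Lambda-1),&|\rho|\le1-1/\Lambda,\\ (1-|\rho|)^2,&\text{otherwise},\end{cases}
\end{equation}
where the minimizer is $\rho\Lambda/(\Lambda-1)$ clipped to $[-1,1]$. Integrating, with $\kappa=\sqrt{1-1/\Lambda}$,
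\[
e_0=\frac1\Lambda,\qquad L=\frac{\kappa\operatorname{artanh}\kappa}{\Lambda-1},\qquad U=\frac{\log\Lambda}{\Lambda-1}.
\]
So for large $\Lambda$ the best possible gain has order $\log\Lambda$, whatever the scores. Example~\ref{ex:cramer} is the case $\Lambda=4$, where $e_0=1/4$, the fraction $\gamma=1/2$ gives $1/3$, $L=0.380\ldots$ and $U=0.462\ldots$. For normal scores, the upper bound is exact.

\begin{theorem}\label{thm:kernel}
In this kernel setting, suppose that $\nu=\mathcal N(0,1)$. Sort the indices by score, and cut them into $d=\lfloor a^2/(\Lambda-1)\rfloor$ consecutive blocks of size $\lfloor n/d\rfloor$. Let $G_n$ permute the blocks as units and fix the remaining indices. Then $P_{G_n}$ has efficiency
\[
e_*=\frac{\log\Lambda}{\Lambda-1}=\frac{e_0\log(1/e_0)}{1-e_0}.
\]
\end{theorem}

Here $e_*/L\to2$ as $\Lambda\to\infty$, while $e_*=L$ for maximum statistics. Thus neither constant in $L\le e_*\le2L$ can be improved.

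\paragraph{The Kolmogorov--Smirnov statistic.} Let $\mu$ be uniform on $[0,1]$, and let $g$ be the standardized indicator of $[0,t]$, with $t\le1/2$. Minimizing~\eqref{eq:psi} over half-lines gives $\psi(m)=m$ for $m\le2t$, and $\psi(m)=2\sqrt{t(m-t)}$ for $2t\le m\le1$. Hence $e_0=4t(1-t)$, while
\[
2t+t\log\frac{1-t}t\le e_*\le2t+2t\log\frac1{2t}.
\]
The uniform distribution is optimal only when $t=1/2$, and the gain is unbounded as $t\to0$.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We regard permutations as acting on the scores. For a rearrangement $v$ of $u$, let $S(v,x)=\sup_f\sum_iv_if(x_i)$, and let $Q_v$ be the product law with densities $1+av_ig$. For unit vectors, put $m(v,v')=1-\ip v{v'}=|v-v'|^2/2$.

We have $T(x_\sigma)=S(u_{\sigma^{-1}},x)$. Let $\pi$ be the law of $u_{\sigma^{-1}}$ for $\sigma\sim q$, and let $V_0=u_{\sigma_0^{-1}}$. Under the alternative, \eqref{eq:P} becomes
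\begin{equation}\label{eq:channel}
V_0\sim\pi,\qquad X^*\mid V_0\sim Q_{V_0},\qquad P_q=\pi\{v':S(v',X^*)\ge S(V_0,X^*)\}.
\end{equation}
For a subgroup, we may take $V_0=u$ and $X^*=X$. From (A1),
\[
a\|u\|_\infty\le\delta_n,\qquad na^3\|u\|_\infty^3=\delta_na^2,\qquad a^2=o(n).
\]

Let $X^*\sim Q_v$. For bounded $f$ with $\int f\,d\mu=0$, put $\xi^f_i=f(X^*_i)-av_i\ip fg_\mu$. These variables are independent, centered and bounded. Their variances equal $\|f\|_\mu^2+O(a\|u\|_\infty)$, and are at most $2\|f\|_\mu^2$ for large $n$. We have
\begin{equation}\label{eq:decomp}
\sum_iv_i'f(X_i^*)=a\ip v{v'}\ip fg_\mu+\ip{v'}{\xi^f}.
\end{equation}
By symmetrization and (A2), $\E\sup_{f\in\Fcal}|\ip{v'}{\xi^f}|\le2C$ for each unit vector $v'$. In particular,
\begin{equation}\label{eq:observed}
\E\,|S(v,X^*)-a\Delta|\le2C.
\end{equation}
For fixed $f$ with $\|f\|_\mu>0$, let $\zeta^f=\xi^f/\|f\|_\mu$. Then $\log\E\exp\ip y{\zeta^f}=(1+o(1))|y|^2/2$ whenever $\|y\|_\infty\to0$. So if $s,t>0$ are fixed, $|w|\le t+o(1)$ and $\|w\|_\infty=O(\|u\|_\infty)$, Chernoff's bound gives
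\begin{equation}\label{eq:tail}
Q_v\{\ip w{\zeta^f}\ge sa\}\le\exp\left\{-(1-o(1))\frac{s^2a^2}{2t^2}\right\}.
\end{equation}
All estimates of this kind are uniform over rearrangements.

The first lemma is our tool for showing that a p-value is small.

\begin{lemma}\label{lem:net}
For each $\eps\in(0,1)$ there is a finite set $\Fcal_\eps\subseteq\Fcal$ such that, uniformly over $v$ and over distributions $\pi$ on rearrangements of $u$, with $Q_v$-probability tending to one,
\[
\pi\{v':S(v',X^*)\ge S(v,X^*)\}\le e^{-a^2}+\sum_{f\in\Fcal_\eps}\pi\left\{v':\ip{v'}{\zeta^f}\ge a\big(\psi(m(v,v'))-\eps\big)\right\}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps\Delta/12$. Take a finite $(\eta/3)$-net of $\Fcal$ in $L^2(\mu)$, and let $\bar f$ be the net point nearest to $f$. Put $R(v')=\sup_f\ip{v'}{\xi^{f-\bar f}}$.

We use the inequality of \citet[Theorem 1.1]{klein}. If $R$ is a countable supremum of sums of independent centered terms bounded by $b$, and each sum has variance at most $s^2$, then
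\[
\PP{R\ge\E R+x}\le\exp\{-x^2/(2s^2+4b\,\E R+3bx)\}.
\]
Here $\E R(v')\le4C$, $s^2=2\eta^2/9$ and $b=o(1/a)$, so $Q_v\{R(v')\ge\eta a\}\le e^{-2a^2}$ for large $n$. By Markov's inequality and~\eqref{eq:observed}, with probability tending to one we have both $\pi\{R(v')\ge\eta a\}\le e^{-a^2}$ and $S(v,X^*)\ge a(\Delta-\eta)$.

On this event, suppose that $R(v')<\eta a$ and $S(v',X^*)\ge S(v,X^*)$, and write $m=m(v,v')$. By~\eqref{eq:decomp}, some net point $f$ satisfies
\[
\ip{v'}{\xi^f}\ge a\big(\Delta-(1-m)\ip fg_\mu-\eps\Delta/4\big).
\]
If $\|f\|_\mu\ge\Delta/4$, the right side is at least $a\|f\|_\mu(\psi(m)-\eps)$. Otherwise it is at least $a\Delta/2$, which is larger than $a\|f\|_\mu\psi(m)$. This last bound also rules out $\|f\|_\mu=0$ almost surely. We take $\Fcal_\eps$ to be the net points of positive norm.
\end{proof}

For a subgroup $G$, we may replace $u$ by an approximation. Let $\bar u$ be a unit vector with $|u-\bar u|\le2\eps$ and $\|\bar u\|_\infty=O(\|u\|_\infty)$. Then $|m(u,u_\sigma)-m(\bar u,\bar u_\sigma)|\le4\eps$. By~\eqref{eq:tail}, for each $\sigma$ the event $\ip{u_\sigma-\bar u_\sigma}{\zeta^f}\ge5\eps a$ has probability at most $e^{-2a^2}$. Since $\psi$ is $1$-Lipschitz, Lemma~\ref{lem:net} and Markov's inequality show that, with probability tending to one,
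\begin{equation}\label{eq:group}
P_G\le O(e^{-a^2})+\sum_{f\in\Fcal_\eps}\frac1{|G|}\sum_{\sigma\in G}\One{\ip{\bar u_\sigma}{\zeta^f}\ge a\big(\psi(m(\bar u,\bar u_\sigma))-10\eps\big)}.
\end{equation}

The next lemma lets us pass to Gaussian noise. From now on, $Z$ denotes a standard Gaussian vector.

\begin{lemma}\label{lem:lindeberg}
Fix $\lambda>0$ and a bounded $f$ with $\int f\,d\mu=0$. For a set $\Ccal$ of rearrangements of $u$ and real numbers $c_{v'}$, let $\Phi(y)=\log\sum_{v'\in\Ccal}\exp\{c_{v'}+\lambda a\ip{v'}y\}$. Then, uniformly over $v$, $\Ccal$ and $(c_{v'})$,
\[
\E\,\Phi(\xi^f)=\E\,\Phi(\|f\|_\mu Z)+o(a^2),\qquad\Var\Phi(\xi^f)=O(a^2).
\]
\end{lemma}

\begin{proof}
We use Lindeberg's method as in \citet{chatterjee}. The $k$th derivative of $\Phi$ in one coordinate is $O((a\|u\|_\infty)^k)$ for $k=2,3$. The variables $\xi_i^f$ and $\|f\|_\mu Z_i$ have the same mean and bounded third moments, and their variances differ by $O(a\|u\|_\infty)$. Replacing one by the other therefore changes the expectation by $O(a^3\|u\|_\infty^3)$, and the total change is $O(\delta_na^2)$.

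The function $\Phi$ is convex, with $|\nabla\Phi|\le\lambda a$. For a convex function of independent variables, each confined to an interval of length $l$, the variance is at most $l^2\,\E|\nabla\Phi|^2$ \citep[Theorem 3.17]{blm}.
\end{proof}

Finally, random rearrangements are nearly orthogonal. Write $\ip v{v'}_B=\sum_{i\in B}v_iv_i'$.

\begin{lemma}\label{lem:overlap}
Let $B$ be a representative set of positive fraction. Let $v$ be any rearrangement of $u$ within $B$, and let $V$ be a uniformly random one. For each $\eps\in(0,1)$ there is $c>0$ such that $\PP{|\ip vV_B|>\eps}\le e^{-cn}$ for large $n$.
\end{lemma}

\begin{proof}
Convergence in $W_2$ makes the squared scores uniformly integrable. So there is $t$ such that the coordinates with $|z_i|>t$ form a subvector of $u$ of norm at most $\eps/8$. Setting them to zero changes $\ip vV_B$ by at most $\eps/4$. The truncated inner product has mean between $0$ and $(\eps/8+o(1))^2$, and a transposition changes it by at most $4t^2/n$. Reveal the permutation one entry at a time and apply Azuma's inequality.
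\end{proof}

\subsection{From tests to codes}

\begin{definition}\label{def:code}
An \emph{$(r,\eps)$-code} consists of a number $b>0$ and a set $\Ccal$ of rearrangements of a unit vector $w\in\R^k$, for some $k$, such that the empirical distribution of the entries of $\sqrt k\,w$ is within $\eps$ of $\nu$ in $W_2$,
\[
\log|\Ccal|\ge(r-\eps)b^2/2,
\]
and the following hold for every $v\in\Ccal$:
\begin{itemize}
\item[(D)] $\E\log\sum_{v'\in\Ccal}\exp\{-b^2m(v,v')+b\ip{v'-v}Z\}\le\eps b^2$;
\item[(W)] $\E\ip{V'}Z\le b\,\big(\psi(\E\,m(v,V'))+\eps\big)$ for every random $V'\in\Ccal$ defined jointly with $Z$.
\end{itemize}
We define $e_*$ as the supremum of those $r\ge0$ for which $(r,\eps)$-codes exist for all $\eps>0$.
\end{definition}

Condition (D) says that little uncertainty about $v$ remains after observing $bv+Z$. Condition (W) bounds the Gaussian width of the code at each distance from $v$. The number $e_*$ depends only on $\psi$ and $\nu$.

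\begin{proposition}\label{prop:tocode}
Let $r>0$. If $\sup_q\PP{P_q\le e^{-ra^2/2}}$ does not tend to zero, then $(r,\eps)$-codes exist for all $\eps>0$.
\end{proposition}

\begin{proof}
Let $\alpha=e^{-ra^2/2}$, and pass to a subsequence along which $\PP{P_q\le\alpha}\ge\beta>0$ for some $q=q_n$. We will take $w=u$ and $b=a$, with $n$ large.

\emph{Step 1: extracting a set.} Let $M=\lceil1/(2\alpha)\rceil$, and add to~\eqref{eq:channel} independent draws $V_1,\dots,V_{M-1}\sim\pi$. Let $D_j$ be the set of $x$ for which $S(V_j,x)>S(V_l,x)$ for all $l\ne j$. Given $(V_0,X^*)$ with $P_q\le\alpha$, a union bound shows that $X^*\in D_0$ with probability at least $1/2$. By symmetry, $M^{-1}\sum_jQ_{V_j}(D_j)$ has mean at least $\beta/2$. So it is at least $\beta/4$ with probability at least $\beta/4$.

Fix a list for which this happens, and put $c=\beta/8$. At least $cM$ indices have $Q_{V_j}(D_j)\ge c$, and the corresponding vectors are necessarily distinct. They form a set $\Ccal'$, with disjoint events $D_v$, such that
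\[
\log|\Ccal'|=ra^2/2+O(1),\qquad Q_v(D_v)\ge c\quad\text{for all }v\in\Ccal'.
\]

\emph{Step 2: condition (W).} Fix $f\in\Fcal$ with $\|f\|_\mu>0$, and let $v\in\Ccal'$. Define
\[
\Gamma(y)=\max_{v'\in\Ccal'}\{a\ip v{v'}\ip fg_\mu+\ip{v'}y\}.
\]
By~\eqref{eq:decomp}, $\Gamma(\xi^f)\le S(v,X^*)$ on $D_v$. By~\eqref{eq:observed}, $\Gamma(\xi^f)\le a\Delta+O(1)$ with $Q_v$-probability at least $c/2$.

Let $\Phi$ be as in Lemma~\ref{lem:lindeberg} for the set $\Ccal'$, with $c_{v'}=\lambda a^2\ip v{v'}\ip fg_\mu$. Then $\Gamma\le\Phi/(\lambda a)\le\Gamma+ra/(2\lambda)+o(1)$. Since $\Phi(\xi^f)/(\lambda a)$ has bounded variance, Chebyshev's inequality bounds its mean by $a\Delta+ra/(2\lambda)+O(1)$. Passing to Gaussian noise, and recalling that $\lambda$ is arbitrary, we obtain $\E\,\Gamma(\|f\|_\mu Z)\le a\Delta+o(a)$. Therefore every random $V'\in\Ccal'$ satisfies
\[
\E\ip{V'}Z\le a\,\frac{\Delta-(1-\E\,m(v,V'))\ip fg_\mu}{\|f\|_\mu}+o(a).
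\]
By compactness, finitely many $f$ attain the infimum~\eqref{eq:psi} to within $\eps/2$ on all of $[0,2]$. This proves (W) for $\Ccal'$, and hence for all of its subsets.

\emph{Step 3: condition (D).} Let $R_v=\log\sum_{v'\in\Ccal'}dQ_{v'}/dQ_v$. As the $D_v$ are disjoint,
\[
\sum_{v\in\Ccal'}Q_v(D_v\cap\{R_v>a\})\le e^{-a}\sum_{v,v'\in\Ccal'}Q_{v'}(D_v)\le e^{-a}|\Ccal'|.
\]
So for large $n$, the set $\Ccal=\{v\in\Ccal':Q_v\{R_v\le a\}\ge c/2\}$ contains at least half of $\Ccal'$.

Fix $v\in\Ccal$. Under $Q_v$, a Taylor expansion gives
\[
\sum_i\log\big(1+av_i'g(X_i^*)\big)=a^2\ip v{v'}+a\ip{v'}{\xi^g}-\frac{a^2}2\sum_i(v_i')^2g(X_i^*)^2+O(\delta_na^2).
\]
The last sum has mean $1+o(1)$, and is sub-Gaussian with variance proxy $O(\|u\|_\infty^2)$. Its largest deviation from $1$ over $v'\in\Ccal'$ thus has expectation $o(1)+O(a\|u\|_\infty)=o(1)$. It follows that $\E|R_v-\Psi(\xi^g)|=o(a^2)$, where
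\[
\Psi(y)=\log\sum_{v'\in\Ccal'}\exp\{-a^2m(v,v')+a\ip{v'-v}y\}.
\]
Hence $\Psi(\xi^g)\le o(a^2)$ with probability at least $c/4$. Now $\Psi(y)+a\ip vy$ has the form treated in Lemma~\ref{lem:lindeberg}. The variance bound gives $\E\,\Psi(\xi^g)\le o(a^2)$, and then $\E\,\Psi(Z)\le o(a^2)$. Restricting the sum to $\Ccal$ only decreases it, which proves (D).
\end{proof}

\subsection{The upper bound}

For a finitely supported random unit vector $V$, let
\[
\mmse(t)=\E\big|V-\E[V\mid\sqrt t\,V+Z]\big|^2,
\]
where $Z$ is independent of $V$. This function is continuous and nonincreasing, with values in $[0,1]$. The next lemma is the key step. It shows that a code that is hard to estimate must be wide, and it specifies the distance at which the width is seen.

\begin{lemma}\label{lem:coupling}
For $0\le s\le t_1$, there is a joint law of $(V,V',Z)$ in which $V'$ has the law of $V$, $Z$ is standard Gaussian and independent of $V$, and
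\[
\E\,m(V,V')=\mmse(s),\qquad\E\ip{V'}Z=\left(\int_0^{t_1}\min\{\mmse(t),\mmse(s)\}^2\,dt\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Draw $V'$ first, and observe $Y_t=tV'+N_t$, where $N$ is an independent standard Brownian motion. The value $Y_t$ is sufficient for $V'$ given the path up to time $t$. Put $\widehat V_t=\E[V'\mid Y_t]$. The innovation process $W_t=Y_t-\int_0^t\widehat V_\tau\,d\tau$ is a continuous martingale in the filtration of $Y$, with the quadratic variation of $N$. So it is a standard Brownian motion in that filtration.

Using independent randomness, draw $V$ from the conditional law of $V'$ given $Y_s$. Then $\E\ip V{V'}=\E|\widehat V_s|^2=1-\mmse(s)$. Also $(V,Y_s)$ has the law of $(V',Y_s)$, so $Y_s-sV$ is $\mathcal N(0,sI)$ and independent of $V$. The increments of $W$ after time $s$ are independent of $(V,Y_s)$.

Let $c$ be a deterministic function that is constant on $[0,s]$, with $\int_0^{t_1}c^2=1$. By the above,
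\[
Z=c(s)(Y_s-sV)+\int_s^{t_1}c(t)\,dW_t
\]
is standard Gaussian and independent of $V$. We have $\E\ip{V'}{Y_s-sV}=s\mmse(s)$. Since $dW_t=(V'-\widehat V_t)\,dt+dN_t$, we obtain
\[
\E\ip{V'}Z=c(s)\,s\mmse(s)+\int_s^{t_1}c(t)\mmse(t)\,dt .
\]
Choose $c(t)$ proportional to $\min\{\mmse(t),\mmse(s)\}$. (If the integral in the statement vanishes, take $Z$ independent of everything.)
\end{proof}

\begin{proposition}\label{prop:upper}
We have $e_*\le U$.
\end{proposition}

\begin{proof}
Take an $(r,\eps)$-code, let $V$ be uniform on $\Ccal$, and put $\omega(t)=\mmse(b^2t)$. The logarithm in (D) is minus the log posterior probability of $v$ given $bv+Z$. So the conditional entropy of $V$ given $bV+Z$ is at most $\eps b^2$, and their mutual information is at least $(r-3\eps)b^2/2$. By the identity of \citet{guo}, this mutual information equals $\frac12\int_0^{b^2}\mmse(t)\,dt$. Hence
\begin{equation}\label{eq:area}
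r-3\eps\le\int_0^1\omega(t)\,dt.
\end{equation}

Let $A(y)=\int_0^1\min\{\omega(t),y\}^2dt$. We claim that
\begin{equation}\label{eq:A}
A(y)\le(\psi(y)+\eps)^2\quad\text{for all }y\in[0,1].
\end{equation}
Take the coupling of Lemma~\ref{lem:coupling} with $t_1=b^2$. Conditionally on $V=v$, the vector $Z$ is still standard Gaussian, so (W) applies. Averaging over $v$ and using the concavity of $\psi$ gives~\eqref{eq:A} for every $y\in[\omega(1),\omega(0)]$. For $y>\omega(0)$, it holds because $A(y)=A(\omega(0))$ and $\psi$ is nondecreasing. For $y<\omega(1)$, we have $A(y)=y^2$, and the case $y=\omega(1)$ together with concavity gives
\[
y\le\frac{y}{\omega(1)}\big(\psi(\omega(1))+\eps\big)\le\psi(y)+\eps .
\]

Every $x\in[0,1]$ satisfies $2x=x^2+\int_0^1\min\{x,y\}^2y^{-2}dy$. Applying this with $x=\omega(t)$ in~\eqref{eq:area}, we find
\[
2(r-3\eps)\le A(1)+\int_0^1\frac{A(y)}{y^2}\,dy .
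\]
Bound $A(y)$ by $\min\{y,\psi(y)+\eps\}^2$ and let $\eps\to0$. By bounded convergence,
\[
2e_*\le\psi(1)^2+\int_0^1\frac{\psi(y)^2}{y^2}\,dy=2U,
\]
where the last step is integration by parts.
\end{proof}

Since $\psi(m)\le m$, we have $U\le\int_0^1\psi'=\sqrt{e_0}\le1$. In particular, terms of order $e^{-a^2}$ are negligible in what follows.

\subsection{From codes to subgroups}

\begin{proposition}\label{prop:togroup}
Suppose that $(r,\eps)$-codes exist for all $\eps>0$. Then for each $r'<r$, there are subgroups $G_n$ for which $P_{G_n}$ has efficiency at least $r'$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$, then a much smaller $\eps>0$, and then an $(r,\eps)$-code $(b,\Ccal)$ in $\R^k$. These stay fixed as $n\to\infty$.

\emph{Step 1: the subgroup.} Let $d$ be the largest multiple of $|\Ccal|$ with $db^2\le(1-\eta)^2a^2$, and let $\ell=\lfloor n/(dk)\rfloor$. Both tend to infinity. Label $dk\ell=n-o(n)$ of the indices by triples $(j,i,l)$ with $j\le d$, $i\le k$ and $l\le\ell$. For $c=(c_1,\dots,c_d)\in\Ccal^d$, let $Jc\in\R^n$ be the unit vector with entry $(c_j)_i/\sqrt{d\ell}$ at $(j,i,l)$, and zero at the unlabeled indices.

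Let $c^0$ contain each element of $\Ccal$ equally often, and put $\bar u=Jc^0$. The empirical distribution of $\sqrt n\,\bar u$ converges in $W_2$ to that of $\sqrt k\,w$. So we can choose the labeling such that $|u-\bar u|\le2\eps$ for large $n$.

Let $G_n$ act by permuting the label $j$. For $\sigma$ uniform on $G_n$, we have $\bar u_\sigma=Jc$, where $c$ is uniform on the rearrangements of $c^0$. There are at least $|\Ccal|^d/(d+1)^{|\Ccal|}$ of these. Write $\bar m(c)=m(Jc^0,Jc)=d^{-1}\sum_jm(c_j^0,c_j)$. By~\eqref{eq:group}, it remains to count, for a fixed $f$, the sequences $c$ with
\begin{equation}\label{eq:bad}
\ip{Jc}{\zeta^f}\ge a\big(\psi(\bar m(c))-10\eps\big).
\end{equation}

\emph{Step 2: these sequences lie near $\bar u$ or $-\bar u$.} We have $\ip{Jc}{\zeta^f}=d^{-1/2}\sum_j\ip{c_j}{y_j}$, where $y_j\in\R^k$ has entries $\ell^{-1/2}\sum_l\zeta^f_{(j,i,l)}$. The $y_j$ are independent, have bounded second moments, and converge in law to $Z$ uniformly in $j$.

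Choose finitely many affine functions $h_0+h_1m$ that lie above $\psi$ on $[0,2]$ and whose minimum is at most $\psi+\eps$. For each of them, (W) applied to the maximizer gives
\[
\E\max_{v'\in\Ccal}\{\ip{v'}Z-bh_1m(v,v')\}\le b(h_0+\eps)\quad\text{for all }v\in\Ccal.
\]
The maximum is a Lipschitz function of $Z$. So by Chebyshev's inequality, with probability tending to one,
\[
\frac1d\sum_j\max_{v'\in\Ccal}\{\ip{v'}{y_j}-bh_1m(c^0_j,v')\}\le b(h_0+2\eps)
\]
for each of these affine functions. On this event, all $c\in\Ccal^d$ satisfy
\[
\ip{Jc}{\zeta^f}\le\sqrt d\,b\,\big(\psi(\bar m(c))+3\eps\big)\le(1-\eta)a\big(\psi(\bar m(c))+3\eps\big).
\]
Thus~\eqref{eq:bad} forces $\eta\,\psi(\bar m(c))\le13\eps$. By~\eqref{eq:psibounds}, either $\bar m(c)\le s$ or $\bar m(c)\ge2-s$, where $s=13\eps/(\eta\psi(1))$.

\emph{Step 3: counting.} Any two sequences $c,c'$ in the same one of these two sets satisfy $m(Jc,Jc')\le4s$, by the triangle inequality for the Euclidean norm. The logarithm in (D) is convex in $Z$, so Jensen's inequality gives $\sum_{v'}e^{-b^2m(v,v')}\le e^{\eps b^2}$ for all $v\in\Ccal$. Therefore, for any $c'\in\Ccal^d$,
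\[
\#\{c:m(Jc,Jc')\le4s\}\le e^{4sdb^2}\prod_j\sum_{v'\in\Ccal}e^{-b^2m(c_j',v')}\le e^{(4s+\eps)db^2}.
\]
We conclude that, with probability tending to one,
\[
P_{G_n}\le O(e^{-a^2})+2|\Fcal_\eps|(d+1)^{|\Ccal|}\exp\{-(r-3\eps-8s)\,db^2/2\}.
\]
Since $db^2/a^2\to(1-\eta)^2$, the claim follows if $\eta$, and then $\eps$, are small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (a) is Proposition~\ref{prop:tocode}. Part (b) follows from (a) and Proposition~\ref{prop:togroup}, by letting $r'$ increase to $e_*$ slowly with $n$.

In part (c), the efficiency of $P_{\Scal_n}$ is the case $\gamma=1$ of Theorem~\ref{thm:partial}, which we prove below. We have shown that $e_*\le U\le\sqrt{e_0}$. The Cauchy--Schwarz inequality gives $e_0\le L$. Combined with Hardy's inequality $\int_0^1(\psi(m)/m)^2dm\le4L$, it also gives $U\le2L$. It remains to prove that $e_*\ge L$, which we do by splitting the data into layers and allowing a different number of permutations in each.

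Fix $K\ge1$ and $\eta\in(0,1)$, and take $\eps>0$ with $4\eps<\eta\,\psi(1/K)$. Partition the indices into representative sets $B_1,\dots,B_K$ of fraction $1/K$. Let
\[
h_k=K\big(\psi(\tfrac kK)-\psi(\tfrac{k-1}K)\big),\qquad M_k=\left\lceil\exp\{(1-\eta)^2h_k^2a^2/(2K)\}\right\rceil .
\]
For each $k$, make a list of $M_k$ independent uniform permutations of $B_k$. Let $q$ pick one entry from each list, uniformly and independently, and apply them all. Write $v=V_0$.

By Lemma~\ref{lem:overlap} and $M_k=e^{o(n)}$, with probability tending to one, each entry of list $k$ other than the one used by $v$ has $|\ip v{v'}_{B_k}|\le\eps/K$. So if $v'$ uses different entries from $v$ exactly in the set $I$ of layers, then $m(v,v')$ is within $2\eps$ of $|I|/K$.

Next, condition on the lists and on $v$. By~\eqref{eq:tail} and a union bound, with probability tending to one,
\[
\ip{v'}{\zeta^f}_{B_k}\le a\,\frac{(1-\eta)h_k+\eps}K,\qquad\ip v{\zeta^f}_{B_k}\le\frac{a\eps}K
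\]
for all $f\in\Fcal_\eps$, all $k$, and all entries of list $k$. The $h_k$ are nonincreasing, so $\sum_{k\in I}h_k/K\le\psi(|I|/K)$. For nonempty $I$, this gives
\[
\ip{v'}{\zeta^f}\le a\big((1-\eta)\psi(|I|/K)+\eps\big)<a\big(\psi(|I|/K)-3\eps\big)\le a\big(\psi(m(v,v'))-\eps\big).
\]
Lemma~\ref{lem:net} now yields $P_q\le e^{-a^2}+|\Fcal_\eps|/\prod_kM_k$ with probability tending to one. Some fixed choice of the lists does at least as well as a random one. So part (a) gives $e_*\ge(1-\eta)^2K^{-1}\sum_kh_k^2$. As $\psi'$ is bounded and monotone, this tends to $L$ when $\eta\to0$ and $K\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:partial}}

Let $B$ be the representative set, and fix a small $\eps>0$. By Lemma~\ref{lem:overlap}, $|m(u,u_\sigma)-\gamma|\le\eps$ for all but a fraction $e^{-cn}$ of $\sigma\in G_n$. The contribution of the indices outside $B$ to $\ip{u_\sigma}{\zeta^f}$ does not depend on $\sigma$, and is $O_P(1)$. By~\eqref{eq:tail}, the fraction of $\sigma$ with $\ip{u_\sigma}{\zeta^f}_B\ge a(\psi(\gamma)-3\eps)$ has expectation at most
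\[
\exp\{-(1-o(1))(\psi(\gamma)-3\eps)^2a^2/(2\gamma)\}.
\]
Lemma~\ref{lem:net} and Markov's inequality show that the efficiency is at least $\psi(\gamma)^2/\gamma$.

Conversely, suppose that $\PP{P_{G_n}\le e^{-ra^2/2}}$ does not tend to zero, and run the proof of Proposition~\ref{prop:tocode} with $q$ uniform on $G_n$. By Lemma~\ref{lem:overlap} and $M=e^{o(n)}$, all pairs in the list satisfy $m(V_j,V_l)=\gamma+o(1)$ with probability tending to one. So we may fix a list that has this property as well.

Take $v\in\Ccal$, and let $V'$ maximize $\ip{v'}Z$ over $\Ccal\setminus\{v\}$. All squared distances in $\Ccal$ are $2\gamma+o(1)$. The Sudakov--Fernique comparison with independent $\mathcal N(0,\gamma-o(1))$ variables gives
\[
\E\ip{V'}Z\ge(1-o(1))\sqrt{2\gamma\log|\Ccal|}=(1-o(1))\,a\sqrt{\gamma r}.
\]
By (W), the left side is at most $a(\psi(\gamma)+o(1))$. Hence $r\le\psi(\gamma)^2/\gamma$. \qed

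\subsection{Proof of Theorem~\ref{thm:kernel}}

By Theorem~\ref{thm:main}, it suffices to show that the efficiency is at least $U=\log\Lambda/(\Lambda-1)$.

Let $\ell=\lfloor n/d\rfloor$. Form $\bar u$ by replacing $u$ with its mean on each block and with zero elsewhere, and rescaling to unit norm. The quantile function of the scores converges in $L^2[0,1]$ to that of $\mathcal N(0,1)$, and the blocks correspond to intervals of vanishing length. Hence $|u-\bar u|\to0$, and~\eqref{eq:group} applies for every $\eps$.

Write the value of $\bar u$ on block $j$ as $c_j/\sqrt\ell$. Then $c\in\R^d$ is a sorted unit vector, and the empirical distribution of $\sqrt d\,c$ converges to $\mathcal N(0,1)$ in $W_2$. Fix $f\in\Fcal_\eps$, and let $y_j$ be $\ell^{-1/2}$ times the sum of $\zeta^f$ over block $j$. By Chebyshev's inequality, $|y|^2/d\to1$ and $\ip yc/\sqrt d\to0$ in probability. Thus $c$ and $y/\sqrt d$ are asymptotically orthonormal. Let $\Pi$ be the projection onto their span.

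Identify $G_n$ with $\Scal_d$, and put $\rho=\ip{c_\sigma}c$. The event in~\eqref{eq:group} reads $\ip{c_\sigma}y\ge a(\psi(1-\rho)-10\eps)$. By~\eqref{eq:ellipse},
\[
\rho^2+(\Lambda-1)\psi(1-\rho)^2\ge1-1/\Lambda\quad\text{for all }\rho\in[-1,1].
\]
Since $a^2/d\ge\Lambda-1$, the event implies that
\[
|\Pi c_\sigma|^2\ge\rho^2+\ip{c_\sigma}y^2/d-o_P(1)\ge1-1/\Lambda-20\Lambda\eps-o_P(1),
\]
where the error term does not depend on $\sigma$.

To bound the fraction of such $\sigma$, let $\Theta$ be uniform on the unit sphere of $\R^d$, independent of $y$. The ranks of its entries form a uniform permutation, independent of the sorted entries. For large $d$, the sorted vector is within $\eps$ of $c$ with probability at least $1/2$, since both have asymptotically normal entries after scaling by $\sqrt d$. Also, $|\Pi\Theta|^2$ has the $\mathrm{Beta}(1,(d-2)/2)$ law. So for $s\in(2\eps,1)$, the fraction of $\sigma$ with $|\Pi c_\sigma|^2\ge s$ is at most
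\[
2\,\PP{|\Pi\Theta|^2\ge s-2\eps\mid y}=2(1-s+2\eps)^{(d-2)/2}.
\]
With probability tending to one, we therefore have
\[
P_{G_n}\le O(e^{-a^2})+2|\Fcal_\eps|\,(1/\Lambda+23\Lambda\eps)^{(d-2)/2}.
\]
As $d/a^2\to1/(\Lambda-1)$ and $\eps$ is arbitrary, the proof is complete. \qed

\section{Connections to the literature}

\subsection{Power of permutation tests}

The power of the uniform permutation test has been studied since \citet{hoeffding}; see \citet{dobriban} and \citet{kbw} for consistency and minimax rates. The value $e_0$ agrees with the classical local efficiencies of Kolmogorov--Smirnov and Cram\'er--von Mises type statistics \citep{nikitin,inglot}, and we do not regard it as new.

Several earlier works change the permutations to gain power. \citet{koninghemerik} and \citet{koning} choose subgroups in Gaussian location models so that the signal does not leak into the reference distribution. The subgroups in Theorem~\ref{thm:partial} work differently: they retain part of the signal, in exchange for a less variable reference distribution. \citet{kimkim} obtain a gain from stratification when the data are heterogeneous, whereas no such structure is present in our model. \citet{ho} proposes restricted swaps between blocks formed from the pooled data; data-dependent schemes of this kind are outside the scope of Theorem~\ref{thm:main}. \citet{cheap} permute whole blocks to save computation, and Theorem~\ref{thm:kernel} shows that doing so can also be optimal for power. To our knowledge, the best power over all permutation distributions had not been determined for any omnibus statistic.

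\subsection{Mismatched decoding}

In~\eqref{eq:channel}, we can view $V_0$ as a codeword, $X^*$ as the output of a channel, and $S$ as a decoding rule that we are not free to change. This is the mismatched decoding problem of information theory \citep{merhav,scarlett}, here at low signal-to-noise ratio and with a rule that is not additive. The classical permutation test corresponds to random coding with constant composition.

Our constructions borrow from that literature. The layers used to prove $e_*\ge L$ are parallel codebooks, which \citet{lapidoth} showed can beat random coding. Proposition~\ref{prop:togroup} adapts the product-space construction of \citet{csiszar}. The orbit in Theorem~\ref{thm:kernel} is a permutation code in the sense of \citet{slepian}.

\subsection{Gaussian width and estimation}

The process in Lemma~\ref{lem:coupling} is stochastic localization, in the form given by \citet{elalaoui}. \citet{eldan} used its driving Brownian motion to compare integrated variances with a Gaussian width. More recently, \citet{pathak} and \citet{zadik} related the width of a whole set to integrated estimation errors. Lemma~\ref{lem:coupling} adds a second point, drawn from the posterior at an intermediate time, which makes the bound local. Using it at all distances together is what produces the exact constant in Theorem~\ref{thm:kernel}.

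\section{Conclusion}

For norm-type statistics at small levels, the choice of permutations matters to first order. The full group can be far from optimal, a well-chosen subgroup is as good as any distribution, and no choice can take the efficiency beyond its square root.

Some questions remain. We do not have a closed form for $e_*$ in general. In particular, for two-sample kernel tests we only know that it lies between $L$ and $U$. Our results are asymptotic, with a fixed class $\Fcal$ and a level tending to zero, so they do not describe fixed levels or growing dimension. Finally, the best subgroup depends on the alternative, and a gain in one direction can be paid for in another: permuting a fraction $\gamma$ of the data has efficiency only $\gamma e_0$ when $\psi$ is linear. It would be useful to know the best compromise over a class of alternatives.

\end{document}
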